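\documentclass[10pt,letterpaper,twocolumn,english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Limits to the suppression of noise-induced intensity pulsations in semiconductor lasers by time-delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far time-delayed feedback can reduce the intensity noise of a semiconductor laser, without linearizing the relaxation oscillations. We first solve a generic model for the energy of a noisy Toda oscillator. We then prove that this model gives the stationary distribution and intensity variance of the nonlinear Lang-Kobayashi laser with Fabry-Perot feedback, in the limit of large lifetime ratio. At weak noise there is a sharp threshold gain, above which feedback that damps small oscillations amplifies the variance. For Pyragas feedback with a large linewidth enhancement factor, the threshold limits the noise reduction to a factor of 5.19. A short delay or a suitable feedback phase removes this limit.
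\end{abstract}
\maketitle

\section{Introduction}

Noise keeps a weakly damped system oscillating even when its steady state is stable. A prominent example is the semiconductor laser, where spontaneous emission drives relaxation oscillations of the intensity.

Time-delayed feedback, introduced by Pyragas for chaos control \cite{PYR92}, also acts on noise-induced oscillations \cite{JAN04} and can be realized optically with a Fabry-Perot resonator \cite{TRO06,SCH06}. Building on \cite{KUE92}, Flunkert and Sch\"oll \cite{FLU07} calculated the mean square amplitude of a linear oscillator under this feedback. They also showed, by linearized spectra and simulations, that a delay of half the relaxation oscillation period reduces the intensity noise of a Lang-Kobayashi laser \cite{LAN80}. Related work has treated the variance of general linear delay systems \cite{JAR11}, multiple reflections \cite{DAH08}, several delays \cite{JAU16}, nonlinear Hopf normal forms \cite{GEF14}, and the linewidth of class A lasers \cite{CUE26}.

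A semiconductor laser belongs to class B, and is therefore a weakly damped Toda oscillator \cite{OPP85}. Without feedback, its non-Gaussian statistics have been described by a diffusion of the Toda energy \cite{PAO88} (see also \cite{OGA90,LIE01,HIN24}). Without noise, optical feedback is known to create pulsations that coexist with continuous wave (cw) emission \cite{RIT93,ALS96,DAH08}. Whether feedback suppresses noise in the long run depends on which of these states the noise selects. A linear theory cannot decide this, and we know of no earlier analytic answer.

Here we derive the stationary distribution of the nonlinear laser with delayed feedback, for any gain, delay, phase and noise strength within the class B scaling. It confirms the picture of \cite{FLU07} at weak noise below a threshold gain, and shows that this picture is reversed above the threshold. The method is stochastic averaging \cite{KHA68}, which we justify for the stationary state of the delay equation by uniform moment bounds.

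In section \ref{sec:generic} we solve a generic model for the oscillation energy and find the threshold. In section \ref{sec:laser} we reduce the laser to this model and work out the dependence on delay, phase and linewidth enhancement factor. Two appendices contain the estimates.

\section{Generic model\label{sec:generic}}

Undamped relaxation oscillations of the normalized intensity $I=e^y$ obey the Toda equations
\begin{equation}
\dot y=v,\qquad \dot v=1-I, \label{toda}
\end{equation}
where the dot denotes $d/ds$ for a scaled time $s$. They conserve the energy
\[
h=\tfrac12v^2+I-1-y .
\]
Each level $h>0$ is a closed orbit. With $\oint ds$ the integral over one period, we define
\[
P=\oint ds,\quad M=\oint v^2ds,\quad N=\oint\frac{(I-1)^2}{I}\,ds .
\]
The time derivatives of $v$, $v^3$, $vI$ and $v/I$ integrate to zero. This gives
\begin{gather}
\oint I\,ds=P,\qquad \oint v^2I\,ds=\oint(I-1)^2ds=M, \label{ident}\\
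N=\oint(e^{-y}-1)\,ds=\oint v^2e^{-y}ds .\nonumber
\end{gather}
Thus $M$ and $N$ are the integrals of $1$ and $e^{-y}$ over the interior of the orbit. Since $dy\,dv=dh\,ds$, their derivatives with respect to $h$ are
\begin{equation}
M'=P,\qquad N'=N+P. \label{MN}
\end{equation}
Below, $C$ and $c$ are positive constants whose values may change. We need four properties.

(a) For $h\to0$ we have $P\to2\pi$ and $M\sim N\sim2\pi h$.

(b) For $h\ge1$, eq.~(\ref{MN}) gives $N\ge ce^h$. Moreover $M\le2hP$, and $\int Pe^{-h/2}dh=\iint e^{-h/2}dy\,dv$ is finite.

(c) $M/P$ increases strictly with $h$. Indeed, $h(y,v)$ is convex, so $\sqrt M$ is concave by the Brunn-Minkowski inequality, and $M/P=\sqrt M/[2(\sqrt M)']$.

(d) $P>2\pi$. The function $v$ has mean zero and $\oint\dot v^2ds=\oint v^2ds$, so Wirtinger's inequality gives $P\ge2\pi$. Equality would require $\ddot v=-v$, whereas $\ddot v=-Iv$.

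We now add damping $\gamma>0$, noise of strength $\sigma>0$, and a feedback of gain $\kappa\ge0$ that extracts the energy $\kappa F(h)$ per period. We assume that $F$ is continuous, that $F/M$ has a limit at $h=0$, and that $|F|\le CPe^{h/4}$. In the generic model, $h$ diffuses with drift $\sigma-(\gamma M+\kappa F)/P$ and diffusion coefficient $\sigma N/P$. A stationary distribution is a probability measure $\rho$ on $[0,\infty)$ with
\begin{equation}
\int\!\rho(dh)\left[\frac{\sigma N}{P}\,w'+\Big(\sigma-\frac{\gamma M+\kappa F}{P}\Big)w\right]=0 \label{weak}
\end{equation}
for all $w\in C^1[0,\infty)$ of compact support.

To solve eq.~(\ref{weak}) we introduce the potential
\begin{gather}
U=\gamma U_0+\kappa\Phi, \label{pot}\\
U_0(h)=\int_0^h\frac MN\,d\tilde h,\qquad \Phi(h)=\int_0^h\frac FN\,d\tilde h .\nonumber
\end{gather}
By (a) and (b), both $U_0$ and $|\Phi|$ are at most $C\min(h,1)$, and $U_0\ge c\min(h,1)$.

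For $h>0$, eq.~(\ref{weak}) says that $\mu=N\rho/P$ satisfies
\[
\sigma\mu'=\mu\,(\sigma P-\gamma M-\kappa F)/N
\]
in the sense of distributions. Since $P/N=N'/N-1$, it follows that $\mu\propto Ne^{-h-U/\sigma}$. This density contributes zero to (\ref{weak}) also when $w(0)\neq0$, because $N(0)=0$. Hence $\sigma\rho(\{0\})=0$, and the unique stationary distribution is
\begin{equation}
\rho(dh)\propto P(h)\,e^{-h-U(h)/\sigma}\,dh. \label{rho}
\end{equation}
By eq.~(\ref{ident}), the mean intensity is $1$ and its variance is
\begin{equation}
V=\frac{\int_0^\infty M\,e^{-h-U/\sigma}\,dh}{\int_0^\infty P\,e^{-h-U/\sigma}\,dh}. \label{V}
\end{equation}

At weak noise $V$ is determined by the global minimum of $U$. We define the threshold gain $\kappa_*\in(0,\infty]$ by
\begin{equation}
\frac{\gamma}{\kappa_*}=\max\Big\{0,\ \sup_{h>0}\frac{-\Phi(h)}{U_0(h)}\Big\}. \label{kstar}
\end{equation}
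If $\kappa<\kappa_*$, then $U\ge cU_0$. The substitution $h=\sigma z$ and dominated convergence give
\begin{equation}
\lim_{\sigma\to0}\frac V\sigma=\frac1\Gamma,\qquad \Gamma=\gamma+\kappa\lim_{h\to0}\frac FM>0. \label{lin}
\end{equation}
If $\kappa>\kappa_*$, then $U<-2c$ on some interval, while $U>-c$ on a sufficiently short interval $[0,h_0]$. The latter has probability $O(e^{-c/\sigma})$. By (c), $\liminf_{\sigma\to0}V\ge M(h_0)/P(h_0)>0$, so the pulsations persist as the noise tends to zero.

The weak-noise suppression factor is therefore
\begin{equation}
r=\lim_{\sigma\to0}\frac{V|_{\kappa=0}}{V}=
\begin{cases}\Gamma/\gamma,&\kappa<\kappa_*,\\ 0,&\kappa>\kappa_*.\end{cases} \label{r}
\end{equation}
A linear theory sees only the damping rate $\Gamma$, and predicts $r=\Gamma/\gamma$ whenever $\Gamma>0$.

\section{Laser model\label{sec:laser}}

We use the laser equations of \cite{FLU07,TRO06} for the field $E$ and the carrier density $n$,
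\begin{align}
\frac{dE}{dt}&=\tfrac12(1+i\alpha)nE+F_E(t)\nonumber\\
&\quad-e^{i\varphi}K\,[E(t)-e^{i\psi}E(t-\tau)],\label{LK}\\
T\frac{dn}{dt}&=p-n-(1+n)|E|^2.\nonumber
\end{align}
Here $\alpha$ is the linewidth enhancement factor, $p>0$ the excess pump, and $T$ the ratio of carrier to photon lifetime. The feedback has strength $K$, delay $\tau$ and phases $\varphi,\psi$, with $\varphi=\psi=0$ for Pyragas control. The circular Gaussian white noise satisfies
\[
\av{F_E(t)\overline{F_E(t')}}=\beta(n+n_0)\,\delta(t-t'),
\]
and we assume $n_0>1$. The interval $-1\le n\le p$ is invariant, and we work in it.

The relaxation oscillations have frequency $\eps=\sqrt{p/T}$ and period $T_{RO}=2\pi/\eps$. We set $s=\eps t$, $E=\sqrt p\,A$, $I=|A|^2$, $n=\eps v$, and
\begin{equation}
\kappa=\frac{KT}{p},\ \ \theta=\eps\tau,\ \ \sigma=\frac{\beta n_0T}{p^2},\ \ \gamma=1+\frac1p . \label{scal}
\end{equation}
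The class B limit is $\eps\to0$ with these four numbers and $\alpha,\varphi,\psi,n_0$ fixed. The simulations of \cite{FLU07} have $\eps\approx0.03$, $\kappa=\gamma=2$ and $\sigma=0.1$. Since $K\tau=\eps\kappa\theta$, the condition $K\tau\sqrt{1+\alpha^2}<1$ imposed there holds automatically for small $\eps$.

Let a subscript $\theta$ denote evaluation at time $s-\theta$, and put $\sigma_n=\sigma(1+n/n_0)$. Then
\begin{align}
dA&=\big[\tfrac12(1+i\alpha)vA-\eps\kappa e^{i\varphi}(A-e^{i\psi}A_\theta)\big]ds\nonumber\\
&\quad+\sqrt{\eps\sigma_n/2}\;dW,\label{sde}\\
dv&=\big[1-n/p-(1+n)I\big]ds,\nonumber
\end{align}
where the real and imaginary parts of $W$ are independent standard Wiener processes. By Ito's formula a function $g(I,v)$ has the drift
\begin{align}
Lg&=vI\,\partial_Ig+[1-n/p-(1+n)I]\,\partial_vg\nonumber\\
&\quad+\eps\big[\sigma_n\partial_I(I\partial_Ig)+f\,\partial_Ig\big],\label{L}\\
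f&=-2\kappa\,\mathrm{Re}\big[e^{i\varphi}(I-e^{i\psi}\bar AA_\theta)\big].\nonumber
\end{align}
For a function of the energy alone this becomes
\begin{align}
\eps^{-1}Lg(h)&=g'\big[\sigma_n-v^2(1/p+I)+(1-1/I)f\big]\nonumber\\
&\quad+g''\sigma_n(I-1)^2/I. \label{Lh}
\end{align}

In Appendix \ref{app:ito} we prove that stationary solutions exist for small $\eps$, and that all of them satisfy
\begin{equation}
\av{I^3+|v|+|\ln I|}\le C \label{bound}
\end{equation}
with $C$ independent of $\eps$. Take any stationary solutions along a sequence $\eps\to0$. By (\ref{bound}), the distribution of $(y,v)$, with $y=\ln I$, converges along a subsequence. We now identify the limit.

On a fixed time interval, the integrated feedback and noise terms in (\ref{sde}) have mean size $O(\sqrt\eps)$. We apply Gronwall's inequality up to the exit from a large ball. It shows that the solution approaches, uniformly in probability, the solution of
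\[
\dot A=\tfrac12(1+i\alpha)vA,\qquad \dot v=1-|A|^2
\]
with the same initial point.

This has two consequences. First, the limit distribution is invariant under (\ref{toda}). It is therefore uniform in time along each orbit, with some energy distribution $\rho$. Second, in the limit the delayed field is determined by the Toda orbit:
\[
A_\theta=A\,e^{(1+i\alpha)\delta},\qquad \delta=\tfrac12(y_\theta-y).
\]

Stationarity gives $\av{Lg(h)}=0$ whenever $w=g'$ is a test function as in (\ref{weak}). The right side of (\ref{Lh}) is then bounded by $C(1+|A_\theta|)$ and is uniformly integrable. We may thus pass to the limit, in which $\sigma_n\to\sigma$, and average over each orbit using (\ref{ident}). The outcome is eq.~(\ref{weak}) with
\begin{gather}
F=2\,\mathrm{Re}\,(e^{i\chi}G),\qquad \chi=\varphi+\psi,\label{F}\\
G=\oint(1-I)\,e^{(1+i\alpha)\delta}\,ds .\nonumber
\end{gather}
Since $|\delta|\le\theta\sqrt{h/2}$, we have $|F|\le4Pe^{\theta\sqrt{h/2}}$. Integration by parts with $1-I=\dot v$ gives the second form
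\begin{equation}
G=\frac{1+i\alpha}{2}\oint v\,(v-v_\theta)\,e^{(1+i\alpha)\delta}\,ds, \label{G2}
\end{equation}
from which
\begin{equation}
\lim_{h\to0}\frac FM=(1-\cos\theta)(\cos\chi-\alpha\sin\chi). \label{F0}
\end{equation}
So $F$ meets the assumptions of section \ref{sec:generic}, and the limit does not depend on the subsequence. The bound on $\av{I^3}$ ensures that the variance converges too. We have proved our main result.

\medskip
\emph{In the class B limit, for every choice of stationary solutions of (\ref{LK}), the distribution of $(y,v)$ converges weakly to the density proportional to $\exp[-h-U(h)/\sigma]$, with $U$ given by (\ref{pot}) and (\ref{F}). The variance of $|E|^2/p$ converges to the value $V$ in (\ref{V}).}
\medskip

The undelayed part of the feedback has dropped out of (\ref{F}). The same proof therefore covers the ordinary Lang-Kobayashi term $Ke^{i\chi}E(t-\tau)$.

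Below the threshold (\ref{kstar}), eqs.~(\ref{lin}) and (\ref{F0}) give the weak-noise variance of $|E|^2$ as
\[
\frac{p\,\beta n_0}{(1+p)/T+K(1-\cos\eps\tau)(\cos\chi-\alpha\sin\chi)} .
\]
The denominator is the known linear damping rate at weak feedback \cite{RIT93}. For $\chi=0$ it is largest at $\tau=T_{RO}/2$, which is the rule of \cite{FLU07}. We now go beyond this linear regime in three cases.

\emph{No amplitude-phase coupling.} Let $\alpha=0$ and $\cos\chi>0$. We choose $s=0$ at the maximum of $y$, so that $y$ is even and decreases on $[0,P/2]$. With $Y_1=\sinh(y/2)$ and $Y_2=e^{y/2}$ we have $G=-2\oint Y_1(s+\theta)Y_2(s)\,ds$, and hence
\[
\partial_\theta G=2\int_0^{P/2}\dot Y_2(s)\,[Y_1(\theta+s)-Y_1(\theta-s)]\,ds .
\]
For $0<\theta<P/2$ both factors of the integrand are negative, so $\partial_\theta G>0$. As a function of $\theta$, $G$ is even and $P$-periodic, and it vanishes at zero. Thus $F\ge0$ for all delays, and $\kappa_*=\infty$. Also $F>0$ for $\theta>0$ and large $h$, because $P\to\infty$.

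It follows that $\Phi$ is nondecreasing and not constant. By (d), $\partial_\theta\Phi$ increases with $h$ when $0<\theta\le\pi$. The covariance of two increasing functions of $h$ is positive, so (c) and (\ref{V}) give
\begin{align*}
\partial_\kappa V&=-\sigma^{-1}\mathrm{Cov}_\rho(M/P,\Phi)<0,\\
\partial_\theta V&=-\kappa\sigma^{-1}\mathrm{Cov}_\rho(M/P,\partial_\theta\Phi)<0,
\end{align*}
the first for all $\theta>0$ and the second for $\kappa>0$ and $0<\theta\le\pi$. Thus, at every noise strength, more gain always lowers the variance, and any optimal delay is strictly longer than $T_{RO}/2$.

\emph{Short delay.} Let $\alpha$ be arbitrary and $\cos\chi-\alpha\sin\chi>0$. We expand (\ref{G2}) in $\theta$, using $\oint v\dot v\,ds=\oint v^2\dot v\,ds=0$ and $\oint v\ddot v\,ds=-M$. This gives
\[
G=\tfrac14(1+i\alpha)\,\theta^2M+O(\theta^3).
\]
The first four time derivatives of $y$ are bounded by $C\sqrt h$ times a power of $1+h$. For $\theta\le1$ we therefore have $|\partial_\theta^3G|\le CPh\,e^{h/4}$. By (a) and (b),
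\[
\Phi/U_0=\tfrac12\theta^2\,[\cos\chi-\alpha\sin\chi+O(\theta)]
\]
uniformly in $h$. Hence there is a $\theta_0(\alpha,\chi)>0$ such that $\kappa_*=\infty$ for $0<\theta<\theta_0$. For these delays, $r$ grows without bound with the gain.

\emph{Strong amplitude-phase coupling.} Fix a delay with $S=|\sin(\theta/2)|\neq0$. Write $\Phi=\Phi_c\cos\chi-\Phi_s\sin\chi$, where $\Phi_c$ and $\Phi_s$ come from $F_c=2\,\mathrm{Re}\,G$ and $F_s=2\,\mathrm{Im}\,G$. In Appendix \ref{app:bessel} we prove that, as $\alpha\to\infty$,
\begin{equation}
\frac{\Phi_c}{U_0}-2S^2B_c(x)\to0,\quad
\frac{\Phi_s}{\alpha U_0}-2S^2B_s(x)\to0 \label{unif}
\end{equation}
uniformly in $h>0$. Here $x=\alpha S\sqrt{2h}$, and in terms of Bessel functions
\begin{align*}
B_c(x)&=\frac{4\,[2xJ_1(x)-1+J_0(x)]}{3x^2},\\
B_s(x)&=\frac{4\,[1-J_0(x)]}{x^2}.
\end{align*}
The term $B_s$ is the integrated form of the $J_1$ amplitude equation familiar from \cite{ALS96}. It drops out for Pyragas control, which is governed by the next order $B_c$.

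The function $B_c$ changes sign. From the tabulated values $J_0(4.9)=-0.2097$ and $J_1(4.9)=-0.3147$, its minimum, attained near $x=4.9$, is $-b$ with
\[
b=\max_x\,[-B_c(x)]\approx0.2384 .
\]
For $\chi=0$, eqs.~(\ref{kstar}) and (\ref{unif}) now give $\kappa_*\to\gamma/(2bS^2)$. In the original units the limiting threshold is
\begin{equation}
K_*=\frac{K_0}{\sin^2(\pi\tau/T_{RO})},\quad
K_0=\frac{1+p}{2bT}\approx2.10\,\frac{1+p}{T}. \label{Kstar}
\end{equation}
Below threshold $r=1+2\kappa S^2/\gamma$, so the best attainable suppression satisfies
\begin{equation}
\lim_{\alpha\to\infty}\ \sup_{\kappa<\kappa_*}r=1+\frac1b\approx5.19, \label{ceiling}
\end{equation}
whatever the pump and the chosen delay.

In this limit the half-period rule is correct for $K<K_0$. For $K>K_0$ the half period gives $r=0$, and the best suppression is approached as $\tau$ increases to
\begin{equation}
\tau_{opt}=\frac{T_{RO}}{\pi}\arcsin\sqrt{K_0/K}. \label{tauopt}
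\end{equation}

For example, take $K=3(1+p)/T$ and $\tau=T_{RO}/2$. Linear theory predicts a sevenfold reduction of the variance. Yet if we choose $\alpha$ large, then $\sigma$ small, and then $T$ large, every stationary state of the controlled laser has a variance that exceeds the uncontrolled one by any prescribed factor. The simulations of \cite{FLU07} used $K=(1+p)/T$, which is below $K_0$.

The feedback phase removes the ceiling (\ref{ceiling}). For any fixed $\chi\in(-\pi,0)$, the ratio $\Phi/(\alpha U_0)$ is uniformly approximated by $2S^2|\sin\chi|\,B_s(x)$, which is nonnegative. Therefore $\alpha\kappa_*\to\infty$, and by (\ref{r}) and (\ref{F0})
\[
\lim_{\alpha\to\infty}\ \sup_{\kappa<\kappa_*}r=\infty .
\]
The same holds for $\chi=-\arctan\alpha$, the phase that maximizes the linear damping. With $\psi=0$ this feedback is still noninvasive.

\section{Conclusion}

We have obtained the stationary intensity statistics of a nonlinear class B laser with time-delayed feedback.

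In the first part we solved a generic model for the oscillation energy. At weak noise the linear variance is valid below the threshold gain (\ref{kstar}), and finite pulsations remain above it.

In the second part we proved that the Lang-Kobayashi laser converges to this model. Without amplitude-phase coupling, Pyragas feedback always reduces the noise. With strong coupling it reduces the variance by at most a factor of 5.19, and at high gain the half-period delay amplifies the noise. A sufficiently short delay or a negative feedback phase avoids this limit.

Equations (\ref{V}) and (\ref{kstar}) are quadratures valid for every $\alpha$. The numbers in (\ref{Kstar}) and (\ref{ceiling}) refer to the successive limits $T\to\infty$, $\sigma\to0$ and $\alpha\to\infty$. We have not derived rates for these limits, nor evaluated the threshold at a particular finite $\alpha\neq0$.

\appendix
\section{Ito estimates\label{app:ito}}

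We prove (\ref{bound}). Throughout, $\eps$ is sufficiently small, $z_+=\max(z,0)$, and we use
\begin{gather*}
|f|\le2\kappa(I+\sqrt{II_\theta})\le3\kappa I+\kappa I_\theta,\\
0\le1-n/p\le\gamma,\qquad c\le\sigma_n\le C .
\end{gather*}

We first fix $\eps$. The function $Q=I+(1+n)/\eps^2$ differs from $I$ by a bounded amount, and
\begin{equation}
LQ=(1-n/p-I)/\eps+\eps(\sigma_n+f). \label{LQ}
\end{equation}
For $4\kappa\eps^2<1$ and integer $k\ge1$, Young's inequality gives $LQ^k\le-c_1Q^k+c_2Q_\theta^k+c_3$ with $c_1>c_2\ge0$. Solutions are thus global, and Halanay's inequality \cite{HAL66} gives $\limsup_{s\to\infty}\av{Q^k}\le c_3/(c_1-c_2)$ for every initial history.

These bounds and Kolmogorov's criterion make the solution segments tight. The Krylov-Bogoliubov argument then shows that the time-averaged distributions have limit points, all of which are stationary. Because the bounds do not depend on the history, every stationary solution has finite moments of all orders. It therefore satisfies $\av{Lg}=0$ for each function $g$ used below. The event $I=0$ has probability zero, since the noise on $A$ is nondegenerate.

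From now on, constants are independent of $\eps$ and of the stationary solution.

\emph{Step 1: first moments.} Equation (\ref{LQ}) gives $\av I\le\gamma+C\eps^2(1+\av I)$, so $\av I\le C$. For $q=1+v^2/2+I$ we have
\[
Lq=v-\eps v^2(1/p+I)+\eps(\sigma_n+f).
\]
Hence $\av v\ge-C$ and $\av{|v|}\le2\av{v_+}+C$.

\emph{Step 2: small intensities.} In (\ref{Lh}) choose
\[
g'(h)=\big[(1+h)^{-1/2}-(1+H)^{-1/2}\big]_+^2 .
\]
Then $g$ is constant for $h\ge H$, and $0\le g'\le1$, $g''\le0$ and $g'^2\le|g''|$. It follows that
\[
g'\,|(1-1/I)f|\le\frac{\sigma_n}{2}|g''|\frac{(I-1)^2}{I}+C(I+I_\theta).
\]
So $\av{|g''|(I-1)^2/I}\le C$. Monotone convergence as $H\to\infty$ gives
\[
\av Y\le C,\qquad Y=\frac{(I-1)^2}{I(1+h)^2}.
\]
Put $\ell=(-\ln I)_+$, so that $1+h\le q+\ell$. Where $\ell\ge1+8\ln q$, we have $1+h\le Ce^{\ell/8}$ and thus $Y\ge ce^{3\ell/4}\ge c\ell^{5/2}$. Elsewhere $\ell^{5/2}\le C\sqrt q\le C(1+|v|+I)$. With Step 1,
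\begin{equation}
\av{\ell^{5/2}}\le C(1+\av{v_+}). \label{ell}
\end{equation}

\emph{Step 3: large gain $v$.} Let $\Lambda=\ln[(I+\eps^2)/(I+1)]$, which satisfies $0\le-\Lambda\le1+\ell$. With $\xi=I/(I+\eps^2)$,
\[
L\Lambda=\frac{(1-\eps^2)v\xi}{1+I}+\frac{\sigma_n(1-\xi)^2}{\eps}-\frac{\eps\sigma_n}{(1+I)^2}+\eps f\,\partial_I\Lambda .
\]
We have $1/\eps\ge v/p$ and $\xi+(1-\xi)^2\ge3/4$. Since $I+\eps^2\ge2\eps\sqrt I$, we also have $|\eps f\partial_I\Lambda|\le2\kappa\eps+\kappa\sqrt{I_\theta}$. For $v>0$ this yields
\[
L\Lambda\ge\frac{cv}{1+I}-C(1+\sqrt{I_\theta}).
\]
Now take $g=v_+^4\Lambda$ and drop the nonnegative term $-4v_+^3\Lambda(1+n)I$ from $Lg$. We obtain
\[
\Big\langle\frac{v_+^5}{1+I}\Big\rangle\le C\av{v_+^4(1+\sqrt{I_\theta})+v_+^3(1+\ell)}.
\]
The choice $g=v_+^6$ gives $\av{v_+^5I}\le\av{v_+^5}$. By the Cauchy-Schwarz inequality, $\av{v_+^5}\le2\av{v_+^5/(1+I)}$. Young's inequality and (\ref{ell}) now give
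\begin{equation}
\av{v_+^5}\le C(1+\av{I^{5/2}}). \label{v5}
\end{equation}

\emph{Step 4: large intensities.} Put $u=(1+v)_+$ and $X=\av{uI^3}$. The choice $g=I^3$ gives $|\av{vI^3}|\le C\eps(1+\av{I^3})$. Since $u\ge1+v$, it follows that $\av{I^3}\le2X+1$.

Where $u>0$ we have $1+n\ge1/2$, $v\le u$ and $\eps u\le C$. The choice $g=u^2I^2$ therefore gives
\[
X\le2\av{u^3I^2}+C\av{u\,(I+I^2+I^{3/2}I_\theta^{1/2})}.
\]
We use the Cauchy-Schwarz inequality to extract a factor $X^{1/2}$ from each term except $\av{uI}$, and find
\[
X\le C\av{u^5I+uI+uI_\theta}.
\]
The choices $g=u^6$ and $g=u^2$ give $\av{u^jI}\le2\gamma\av{u^j}$ for $j=5$ and $j=1$. Also $uI_\theta\le u^5+I_\theta^{5/4}$. Together with (\ref{v5}),
\[
\av{I^3}\le C(1+\av{I^{5/2}}).
\]
Hence $\av{I^3}\le C$. Equations (\ref{v5}) and (\ref{ell}) and Step 1 then give (\ref{bound}).

\section{Large linewidth enhancement factor\label{app:bessel}}

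We prove (\ref{unif}). Put $m=(y+y_\theta)/2$, and choose $s=0$ at the maximum of $y$. The reflection $s\to\theta-s$ preserves $m$ and reverses $\delta$. Since $Ie^\delta=e^m$, eq.~(\ref{F}) gives
\begin{align*}
F_c&=2\oint(\cosh\delta-e^m)\cos(\alpha\delta)\,ds,\\
F_s&=2\oint\sinh\delta\,\sin(\alpha\delta)\,ds .
\end{align*}
For small $a=\sqrt{2h}$ the Toda orbit has $P=2\pi+O(a^2)$ and
\[
y=a\cos\frac{2\pi s}{P}+\frac{a^2}{12}\Big(\cos\frac{4\pi s}{P}-3\Big)+O(a^3).
\]
With $\vartheta=2\pi(s-\theta/2)/P$ it follows that
\begin{align*}
\delta&=a\sin\tfrac\theta2\sin\vartheta+\tfrac{a^2}{12}\sin\theta\sin2\vartheta+O(a^3),\\
m&=a\cos\tfrac\theta2\cos\vartheta+\tfrac{a^2}{12}(\cos\theta\cos2\vartheta-3)+O(a^3).
\end{align*}
These expansions may be differentiated, and they do not involve $\alpha$. Substitution gives
\[
\cosh\delta-e^m+\cot\tfrac\theta2\;\dot\delta=\frac{a^2S^2}{2}\Big(1-\frac{\cos2\vartheta}{3}\Big)+O(a^3).
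\]
The added term does not change $F_c$, because $\oint\dot\delta\cos(\alpha\delta)\,ds=0$. Writing $[\,\cdot\,]_\vartheta$ for the mean over $\vartheta$, we obtain
\begin{align}
\frac{F_c}{M}&=2S^2\Big[\Big(1-\frac{\cos2\vartheta}{3}\Big)\cos\alpha\delta\Big]_\vartheta+O(a),\label{Fc}\\
\frac{F_s}{\alpha M}&=\frac{4\sin(\theta/2)}{\alpha a}\big[\sin\vartheta\,\sin\alpha\delta\big]_\vartheta+O(a),\label{Fs}
\end{align}
with errors uniform in $\alpha$. Now $\Phi_c/U_0$ and $\Phi_s/(\alpha U_0)$ are the means of the left sides over $(0,h)$ with weight $M/N$. We treat bounded and large $x=\alpha Sa$ separately.

For $x\le x_0$ and $\alpha\to\infty$, we have $a\to0$, $M/N\to1$ and $\alpha\delta=\pm x\sin\vartheta\,+O(x^2/\alpha)$. The right sides of (\ref{Fc}) and (\ref{Fs}) converge uniformly to
\[
2S^2\big[J_0(x)-\tfrac13J_2(x)\big]\quad\text{and}\quad 4S^2J_1(x)/x .
\]
Since $dh\propto x\,dx$, the integrals
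\begin{gather*}
\int_0^xzJ_0\,dz=xJ_1,\qquad\int_0^xJ_1\,dz=1-J_0,\\
\int_0^xzJ_2\,dz=2(1-J_0)-xJ_1
\end{gather*}
give (\ref{unif}) uniformly for $x\le x_0$.

For $x\ge x_0\ge1$, fix a small $a_0$. When $a\le a_0$, the phase $\delta/(aS)$ is close to $\pm\sin\vartheta$ together with its derivatives. At every point its first or second derivative is thus bounded away from zero. Van der Corput's lemma \cite{STE93} then bounds the mean in (\ref{Fc}) by $Cx^{-1/2}$. The first term in (\ref{Fs}) is at most $C\min(1,1/x)$. So both left sides are bounded by $C(x^{-1/2}+a_0)$ for $a\le a_0$.

It remains to treat $a>a_0$. The analytic function $\delta(s)$ is nonconstant unless $\theta$ is a multiple of $P(h)$. This exception occurs only for a discrete set of $h$, since $P$ is analytic and nonconstant. For all other $h$, the Riemann-Lebesgue lemma gives $F_c(h)\to0$. Both $|F_c|$ and $|F_s|$ are at most $4Pe^{\theta\sqrt{h/2}}$, so (b) and dominated convergence give
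\[
\int_{a_0^2/2}^\infty\frac{|F_c|+|F_s|/\alpha}{N}\,dh\to0 .
\]
Using $U_0\ge c\min(h,1)$, we conclude that
\[
\limsup_{\alpha\to\infty}\ \sup_{x\ge x_0}\frac{|\Phi_c|+|\Phi_s|/\alpha}{U_0}\le C(x_0^{-1/2}+a_0).
\]
Both $B_c$ and $B_s$ vanish at infinity. Letting $a_0\to0$ and $x_0\to\infty$ completes the proof.

\end{document}
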